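\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\oA}{\overline{\mathcal A}}
\newcommand{\oB}{\overline{\mathcal B}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\MMot}{\mathbb{M}\mathrm{ot}}
\newcommand{\op}{\mathrm{op}}
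\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\NMot}{NMot}
\DeclareMathOperator{\Art}{Art}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\perf}{perf}
\DeclareMathOperator{\dgcat}{dgcat}

\begin{document}

\title{Additive invariants of noncommutative orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the additive invariants of a coherent sheaf of algebras of finite global dimension are determined, one prime at a time, by the simple modules of its fibres. This covers tame orbifolds, with no need to invert the order of the group, and also noncommutative resolutions and other orders which do not come from a group action. We give a fibrewise criterion, valid with integer coefficients, for a bimodule to induce isomorphisms on all additive invariants. We decompose these invariants into canonical pieces whose multiplicities are ranks of local Euler forms. Finally, we reduce the standard conjectures of type $C^+$ and $D$ and the smash-nilpotence conjecture for such algebras to the commutative case, without raising the dimension.
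\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}
Fix a field $k$, and let $\dgcat(k)$ be the category of small dg categories over $k$. A functor $E$ from $\dgcat(k)$ to an idempotent complete additive category is an {\em additive invariant} if it is Morita invariant and turns semi-orthogonal decompositions into direct sums. Algebraic $K$-theory, Hochschild and cyclic homology, $THH$, and $TP$ are all of this kind. We call $E$ {\em $R$-linear} if its target is linear over the commutative ring $R$.

Let $G$ be a group of finite order $n$, with $1/n\in k$, acting on a smooth $k$-scheme $X$. Tabuada and Van den Bergh \cite{TV} expressed $E([X/G])$ through the fixed loci of the cyclic subgroups of $G$, for every $\bbZ[1/n]$-linear $E$. Their theorem contains formulas of Vistoli \cite{Vistoli} and Baranovsky \cite{Baranovsky}. It relies on the group action, and it gives no information at the primes dividing $n$. We show that it is an instance of a principle which has neither restriction.

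Let $S$ be a separated $k$-scheme of finite type, with arbitrary singularities. A {\em regular algebra over $S$} is a coherent $\cO_S$-algebra $\cA$ whose ring of sections on every affine open set has finite global dimension. We do not ask that $\cA$ be flat, faithful, prime, or Cohen--Macaulay. We write $E(\cA)$ for the value of $E$ on the dg category $\perf_{\mathrm{dg}}(\cA)$ of perfect complexes of right $\cA$-modules. If $X$ is quasi-projective, with quotient $\pi\colon X\to S$, then $[X/G]$ corresponds to the regular algebra $\pi_*\cO_X\#G$. So regular algebras may be viewed as noncommutative orbifolds. Other examples are noncommutative resolutions, crepant or not \cite{VdB}, enveloping algebras of finite dimensional Lie algebras in positive characteristic, and quantum affine spaces at roots of unity.

Our results fall into four parts.
\begin{itemize}
\item[(i)] {\em Conservativity:} a bimodule which is invertible on the simple modules of every fibre is invertible on every additive invariant (Theorem \ref{thm:A}).
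\item[(ii)] {\em Classification:} at each prime, the simple modules of the fibres determine all additive invariants, even when no comparison map is given (Theorem \ref{thm:B}).
\item[(iii)] {\em Decomposition:} $E(\cA)$ is a sum of pieces which do not depend on $\cA$, with explicit multiplicities (Theorem \ref{thm:C}). For orbifolds this is a fixed-point formula valid at every prime (Corollary \ref{cor:orbifold}).
\item[(iv)] {\em Geometricity:} for projective $S$, the rational motive of $\cA$ is a summand of that of a smooth projective scheme of dimension at most $\dim S$ (Theorem \ref{thm:D}).
\end{itemize}
Part (iv) extends to all regular algebras the low-dimensional cases of the conjectures of Grothendieck and Voevodsky which were obtained for orbifolds in \cite{TV}; see Theorem \ref{thm:conj}.

\subsection*{Statement of results}
Points of $S$ need not be closed. For $x\in S$, with residue field $\kappa(x)$, put
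\[
\oA_x:=\cA_x/\rad(\cA_x).
\]
This is a finite dimensional semisimple $\kappa(x)$-algebra.

For a field $\kappa$, consider the category with one object $[D]$ for each finite dimensional semisimple $\kappa$-algebra $D$, with
\[
\Hom([D],[D']):=G_0(D^\op\otimes_\kappa D')\otimes R,
\]
and with composition given by the tensor product of bimodules. Let $\Art(\kappa)_R$ be its idempotent completion, and put $\mathbf 1:=[\kappa]$. For separable algebras this category was studied in \cite{MP,TVsep}.

Let $\cA$ and $\cB$ be regular algebras over $S$. An {\em $\cA$-$\cB$-bimodule} will always be coherent and $\cO_S$-central. Such a bimodule $\cM$ induces a morphism $E(\cM)\colon E(\cA)\to E(\cB)$. Passing to composition factors, it also gives a morphism
\begin{equation}\label{eq:fibre}
\sum_i(-1)^i[\Tor_i^{\cB_x}(\cM_x,\oB_x)]\colon[\oA_x]\longrightarrow[\oB_x]
\end{equation}
in $\Art(\kappa(x))_R$. For a geometric point $s$ of $S$, let $\Rep_s(\cA)$ be the Grothendieck group of finite dimensional left $s^*\cA$-modules. The functor $\cM\otimes^{\mathbf L}_\cB-$ induces a homomorphism $\Rep_s(\cB)\to\Rep_s(\cA)$.

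\subsubsection*{Conservativity}
Our first result holds for any ring of coefficients, in particular for $R=\bbZ$.

\begin{theorem}\label{thm:A}
The morphism $E(\cM)\colon E(\cA)\to E(\cB)$ is invertible for every $R$-linear additive invariant $E$ under either of the following hypotheses.
\begin{itemize}
\item[(i)] The morphism \eqref{eq:fibre} is invertible for every $x\in S$.
\item[(ii)] The ring $R$ is contained in $\bbQ$, all the algebras $\oA_x$ and $\oB_x$ are separable over $\kappa(x)$, and $\Rep_s(\cB)\otimes R\to\Rep_s(\cA)\otimes R$ is bijective for every $s\in S(\bar k)$.
\end{itemize}
\end{theorem}

Separability is automatic in characteristic zero. Thus, over $\mathbb C$, an $\cO_S$-linear homomorphism of regular algebras which is bijective on Grothendieck groups of finite dimensional modules is an isomorphism on algebraic $K$-theory and on Hochschild homology.

\begin{corollary}\label{cor:nil}
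Let $\mathcal N\subset\cA$ be a nilpotent ideal such that $\cA$ and $\cA/\mathcal N$ are both regular. Then $E(\cA)\to E(\cA/\mathcal N)$ is invertible for every additive invariant $E$.
\end{corollary}

\begin{remark}
For finite dimensional algebras, statements like Corollary \ref{cor:nil} are due to Keller \cite{Keller} in the case of cyclic homology, and to Tabuada and Van den Bergh \cite{TVaz} for general $E$. Baum and Nistor \cite{BN} proved that spectrum preserving homomorphisms of complex algebras of finite type induce isomorphisms on periodic cyclic homology. They need no regularity. For Hochschild homology some such hypothesis is necessary, as $k[t]/t^2\to k$ shows.
\end{remark}

\subsubsection*{Classification}
In our main result no map between the two algebras is given, and the isomorphisms at different points need not be related in any way.

\begin{theorem}\label{thm:B}
Let $R$ be semilocal, for example a field or $\bbZ_{(\ell)}$ for any prime $\ell$. Let $\cA$ and $\cB$ be regular algebras over $S$ such that $[\oA_x]\simeq[\oB_x]$ in $\Art(\kappa(x))_R$ for every $x\in S$. Then
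\[
E(\cA)\simeq E(\cB)
\]
for every $R$-linear additive invariant $E$.
\end{theorem}

\begin{example}[$K$-theory and trace invariants]
Suppose that $\oA_x$ and $\oB_x$ are Morita equivalent over $\kappa(x)$ for all $x$. Then $K_*(\cA)_{(\ell)}\simeq K_*(\cB)_{(\ell)}$ for every prime $\ell$. In characteristic $p>0$ the mixed complex, $THH_*$, and $TP_*$ are already $\bbZ_{(p)}$-linear, so they agree on $\cA$ and $\cB$ with no change of coefficients. The same holds for the mixed complex in characteristic zero.
\end{example}

With rational coefficients it is enough to count simple modules. Write $\bar x$ for the geometric point given by an algebraic closure of $\kappa(x)$.

\begin{corollary}\label{cor:count}
Regular algebras $\cA$ and $\cB$ over $S$ have isomorphic $\bbQ$-linear additive invariants under either of the following hypotheses.
\begin{itemize}
\item[(i)] For every $x\in S$, the representations $\Rep_{\bar x}(\cA)_\bbQ$ and $\Rep_{\bar x}(\cB)_\bbQ$ of the absolute Galois group of $\kappa(x)$ are isomorphic.
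\item[(ii)] The field $k$ is finite and, for every finite extension $l/k$ and every $s\in S(l)$, the $l$-algebras $s^*\cA$ and $s^*\cB$ have the same number of absolutely simple modules.
\end{itemize}
\end{corollary}

\begin{example}[Orbifolds, rationally]
Let $\cA=\pi_*\cO_X\#G$, and suppose that $k$ contains the $n^{\mathrm{th}}$ roots of unity. At a geometric point of $S$ with stabilizer $H$, the simple $\cA$-modules correspond to the irreducible characters of $H$. The $G$-orbits in the fibre of $\coprod_gX^g\to S$ correspond to the conjugacy classes of $H$. By Brauer's permutation lemma, these two Galois sets span isomorphic rational representations. Theorem \ref{thm:B} also holds for direct summands (Proposition \ref{prop:B}), so we find $E([X/G])\simeq(\bigoplus_gE(X^g))^G$ for $\bbQ$-linear $E$; compare \cite[Cor.~1.6]{TV}.
\end{example}

\subsubsection*{Decomposition}
Let $R$ be a field or the ring $\bbZ_\ell$ of $\ell$-adic integers. The {\em local Euler form} of $\cA$ at $z\in S$ is the endomorphism
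\begin{equation}\label{eq:euler}
\chi_z:=\sum_i(-1)^i[\Tor_i^{\cA_z}(\oA_z,\oA_z)]
\end{equation}
of $[\oA_z]$. For an indecomposable object $P$ of $\Art(\kappa(z))_R$, let $m_\cA(z,P)$ be the largest integer $m$ such that the identity of $P^{\oplus m}$ factors through $\chi_z$.

Suppose, for instance, that $\oA_z$ is a product of matrix algebras over $\kappa(z)$, with simple modules $V_a$. Then only $P=\mathbf 1$ occurs, and $m_\cA(z,\mathbf 1)$ is the rank, over the residue field of $R$, of the integer matrix
\[
\Big(\sum_i(-1)^i\dim_{\kappa(z)}\Ext^i_{\cA_z}(V_a,V_b)\Big)_{a,b}.
\]
Let $\U$ be the universal additive invariant, recalled in \S\ref{sub:nmot}.

\begin{theorem}\label{thm:C}
There are noncommutative motives $\I(z,P)\in\NMot(k)_R$, depending only on $S$, $z$, and $P$, such that
\begin{equation}\label{eq:decomp}
\U(\cA)_R\simeq\bigoplus_{z,P}\I(z,P)^{\oplus m_\cA(z,P)}
\end{equation}
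for every regular algebra $\cA$ over $S$. The sum is finite. If the closure $Z$ of $z$, with its reduced structure, is regular, then $\I(z,\mathbf 1)\simeq\U(Z)_R$.
\end{theorem}

Each summand in \eqref{eq:decomp} comes from an indecomposable motive over $S$, which is characterized by having fibre $P$ at the generic point $z$ of its support; see Proposition \ref{prop:indec}.

\begin{corollary}\label{cor:orbifold}
Let $X$ be smooth and quasi-projective, with an action of $G$, where $1/n\in k$. Let $\cF$ be a $G$-equivariant sheaf of Azumaya algebras on $X$, and let $\cA=\pi_*\cF\#G$, so that $\U(\cA)=\U([X/G];\cF)$. Then \eqref{eq:decomp} holds with $R=\bbZ_\ell$ for every prime $\ell$, whether or not $\ell$ divides $n$, and it has the following description.
\begin{itemize}
\item[(i)] A point $z$ contributes only if $z=\pi(y)$, where $y$ is a generic point of the fixed locus $X^H$ of some subgroup $H\subseteq G$.
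\item[(ii)] Let $G_y$ be the decomposition group of $y$. Then $\oA_z$ is Morita equivalent to $(\cF\otimes\kappa(y))\#G_y$, and $\chi_z$ is the tensor product with $\sum_i(-1)^i[\wedge^i(\mathfrak m_y/\mathfrak m_y^2)]$.
\end{itemize}
\end{corollary}

\begin{example}[Kummer surfaces]
Let $k$ be algebraically closed of characteristic $\neq2$. Let $C_2$ act by $-1$ on an abelian surface $X$, and let $\xi$ be the generic point of the quotient $S$. At each of the $16$ singular points the Euler matrix is $\left(\begin{smallmatrix}2&-2\\-2&2\end{smallmatrix}\right)$. Therefore
\[
\U([X/C_2])_{\bbZ_\ell}\simeq
\begin{cases}
\I(\xi,\mathbf 1)\oplus\U(k)_{\bbZ_\ell}^{\oplus16}&\ell\neq2,\\
\I(\xi,\mathbf 1)&\ell=2.
\end{cases}
\]
The sixteen summands in the first line were found in \cite{TV}. The second line, together with Theorem \ref{thm:C}, shows that the whole $2$-adic motive of the orbifold is a summand of the motive of every noncommutative resolution of $S$.
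\end{example}

\begin{remark}
The idea of reading multiplicities from local intersection forms is due to de Cataldo and Migliorini \cite{dCM}. With modular coefficients it underlies the theory of parity sheaves of Juteau, Mautner, and Williamson \cite{JMW}. The motives $\I(z,P)$ are analogues of parity sheaves, and of the intermediate extensions of relative Chow motives studied in \cite{CH,Wildeshaus}. Our construction uses no cohomological realization and no conjecture.
\end{remark}

\subsubsection*{Geometricity}
The last result compares regular algebras with ordinary schemes.

\begin{theorem}\label{thm:D}
Let $\cA$ be a regular algebra over a projective $k$-scheme $S$.
\begin{itemize}
\item[(i)] If $k$ is perfect, then $\U(\cA)_\bbQ$ is a direct summand of $\U(W)_\bbQ$ for a smooth projective $k$-scheme $W$ with $\dim W\leq\dim S$.
\item[(ii)] If $k$ has characteristic zero, then the integral motive $\U(\cA)$ is a direct summand of $\U(W)$ for a smooth projective $k$-scheme $W$.
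\end{itemize}
\end{theorem}

\begin{remark}[Method and scope]
We use a variant of the $G_0$-motives of \cite[\S5]{TV}. The new input is a fibre functor at each point of $S$. It controls exactly what is lost when that point is removed (Proposition \ref{prop:fibre}), and it lets us extend isomorphisms across one point at a time (Proposition \ref{prop:stable}).

The isomorphism of Theorem \ref{thm:B} is not canonical and, unlike that of \cite{TV}, is not claimed to respect products. We also do not settle the motivic McKay correspondence. For noncommutative crepant resolutions, Corollary \ref{cor:count} reduces its rational form to a comparison of simple modules, which we do not carry out. Commutative resolutions have fibres of positive dimension, where our cancellation argument does not apply. In particular we do not prove Wang's conjecture \cite{Wang} on the motives of $K$-equivalent varieties; see \cite{RZ} for a recent special case.
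\end{remark}

\subsection*{Notations}
Schemes over $k$ are separated and of finite type, except for their localizations and fibres. The closure $\overline{\{x\}}$ of a point carries the reduced structure. For a coherent algebra $\cB$ on a Noetherian scheme $Y$, we write $G_0(Y,\cB)$ for the Grothendieck group of coherent right $\cB$-modules.

\section{Preliminaries}
\subsection{Noncommutative motives}\label{sub:nmot}
The category $\NMot(k)_R$ is the idempotent completion of the following category. Its objects are the small dg categories. The morphisms from $\mathsf A$ to $\mathsf B$ form the Grothendieck group, tensored with $R$, of those dg $\mathsf A$-$\mathsf B$-bimodules which are perfect over $\mathsf B$. Every $R$-linear additive invariant is the composite of the natural functor $\U(-)_R\colon\dgcat(k)\to\NMot(k)_R$ with an $R$-linear functor \cite[\S2.3]{book}. It therefore suffices to prove our results for $E=\U(-)_R$.

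\subsection{Cancellation}
Part (ii) of the next lemma is the cancellation argument of Bass and Evans \cite{Evans}.

\begin{lemma}\label{lem:matrix}
Let $\phi\colon M\oplus P\to N\oplus Q$ be an isomorphism in an additive category.
\begin{itemize}
\item[(i)] The component $f\colon M\to N$ of $\phi$ is invertible if and only if the component $d\colon Q\to P$ of $\phi^{-1}$ is invertible.
\item[(ii)] If $P\simeq Q$, and $\End(P)$ is a module-finite algebra over a commutative semilocal ring, then $M\simeq N$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Write $\phi=\left(\begin{smallmatrix}f&b\\c&e\end{smallmatrix}\right)$. If $f$ is invertible, then row and column operations show that $e-cf^{-1}b$ is invertible, with inverse $d$. For the converse, apply the same argument to $\phi^{-1}$.

(ii) We may take $Q=P$. Let $b'\colon P\to M$ be the component of $\phi^{-1}$, so that $ed+cb'=\id_P$. The ring $\End(P)$ is semilocal \cite[(20.6)]{Lam}. By Bass's theorem \cite[(20.9)]{Lam}, there is $t\in\End(P)$ such that $e+cb't$ is invertible. This element is the component $P\to P$ of the isomorphism $\phi\circ\left(\begin{smallmatrix}1&b't\\0&1\end{smallmatrix}\right)$. By (i), the component $N\to M$ of the inverse of this isomorphism is invertible.
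\end{proof}

\subsection{Semisimple algebras}
For a finite dimensional semisimple $\kappa$-algebra $D$, let $\Rep(D)$ be the Grothendieck group of finite dimensional left $D\otimes_\kappa\bar\kappa$-modules. It is contravariant in $[D]$, by tensor product with bimodules.

\begin{lemma}\label{lem:art}
Let $D$ and $D'$ be finite dimensional semisimple $\kappa$-algebras.
\begin{itemize}
\item[(i)] Suppose that $D$ and $D'$ are separable and that $R\subseteq\bbQ$. A morphism $h\colon[D]\to[D']$ in $\Art(\kappa)_R$ is invertible if it is bijective on $\Rep(-)\otimes R$.
\item[(ii)] If $\Rep(D)_\bbQ\simeq\Rep(D')_\bbQ$ as Galois representations, then $[D]\simeq[D']$ in $\Art(\kappa)_\bbQ$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Over $\bar\kappa$ both algebras are products of matrix algebras. A bimodule is then described by a matrix of multiplicities, which is the matrix of its action on $\Rep$. Extension of scalars is injective on $G_0$, so $\Rep(-)\otimes R$ is faithful on separable algebras. Taking $\kappa$-linear duals of bimodules gives a morphism $h^t\colon[D']\to[D]$ with the transposed matrix. The matrices of $h^th$ and $hh^t$ have determinants in $R^\times$. By the Cayley--Hamilton theorem and faithfulness, these two endomorphisms are invertible. Hence so is $h$.

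(ii) First let $D$ be simple, and let $L$ be the separable closure of $\kappa$ in its centre. The bimodules ${}_LD_D$ and ${}_DD_L$ define morphisms between $[L]$ and $[D]$. One composite is $[D:L]\cdot\id$. The other is the class of $D\otimes_LD$. As the centre of $D$ is purely inseparable over $L$, the only simple $D^\op\otimes_LD$-module is $D$. So this composite is also $[D:L]\cdot\id$, and $[D]\simeq[L]$ rationally. Moreover $D$ and $L$ have the same Galois set of simple modules over $\bar\kappa$.

We may therefore assume that $D$ and $D'$ are \'etale. Let $\Sigma$ and $\Sigma'$ be the corresponding Galois sets. Then $G_0(D\otimes_\kappa D')$ is free on the Galois orbits in $\Sigma\times\Sigma'$, and $\Rep$ identifies it with the group of equivariant maps $\bbZ[\Sigma']\to\bbZ[\Sigma]$. The claim follows.
\end{proof}

\section{$G_0$-motives over a base}\label{sec:motives}
\subsection{Construction}
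We adapt \cite[\S5]{TV}. Consider pairs $(Y,\cB)$, where $Y$ is a proper $S$-scheme and $\cB$ is a regular algebra over $Y$. Define
\begin{equation}\label{eq:hom}
\Hom((Y,\cB),(Y',\cB')):=G_0(Y\times_SY',\cB^\op\boxtimes\cB')\otimes R.
\end{equation}
By d\'evissage, this $G_0$-group is the Grothendieck group of bounded complexes of coherent $\cB^\op\boxtimes\cB'$-modules on $Y\times_kY'$ with cohomology supported on $Y\times_SY'$. Two such kernels $K$ and $K'$ are composed on the triple product over $k$, by the formula
\[
\mathbf Rp_{13*}(p_{12}^*K\otimes^{\mathbf L}_{\cB'}p_{23}^*K').
\]
The tensor product is bounded because $\cB'$ is regular. Its support is proper over $Y\times_SY''$, so the direct image is coherent and has the required support. Flat base change and the projection formula give associativity, and the diagonal bimodules are the identities.

Let $\MMot(S)$ be the idempotent completion of this additive category; the ring $R$ is understood. We write $\UU(\cA)$ for the object $(S,\cA)$, and $\UU(W)$ for $(W,\cO_W)$ when $W$ is a regular scheme, proper over $S$. A motive is {\em finite} if it is a direct summand of some $\UU(\cA)$. Finite motives are closed under direct sums, since $\UU(\cA)\oplus\UU(\cB)=\UU(\cA\times\cB)$. Morphisms between objects of the form $\UU(\cA)$ are combinations of classes of bimodules, and $[\cM']\circ[\cM]=\sum_i(-1)^i[\Tor_i^\cB(\cM,\cM')]$.

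Over a regular algebra, bounded coherent complexes are perfect. Hence the Fourier--Mukai functor of each of our kernels preserves perfect complexes. As in \cite[\S5.1]{TV}, this gives an $R$-linear functor
\[
\Psi\colon\MMot(S)\longrightarrow\NMot(k)_R,\qquad\UU(\cA)\mapsto\U(\cA)_R,\quad\UU(W)\mapsto\U(W)_R.
\]

\subsection{Properties}
\subsubsection{Restriction}\label{sub:restriction}
For $U\subseteq S$ open there is a restriction functor $\MMot(S)\to\MMot(U)$. By the localization sequence for $G_0$, {\em this functor is full, and a morphism restricts to zero exactly when it comes from a class supported over $S\setminus U$.} Only right exactness is used here, so this holds for every $R$.

For any subset $T\subseteq S$, let $\MMot(T)$ be the filtered colimit of the categories $\MMot(V)$ over the open sets $V\supseteq T$. It is additive and idempotent complete. An identity between morphisms in $\MMot(T)$ holds on some such $V$. In particular, isomorphisms spread out. An object of $\MMot(T)$ is called finite if it is finite on some $V$.

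We need two kinds of subsets:
\begin{equation}\label{eq:T}
T=\{x\},\qquad\text{or}\qquad T=U\cup\{x\}\ \text{ with $U$ open and $x$ a generic point of $S\setminus U$.}
\end{equation}
In both cases, $V\cap\overline{\{x\}}$ runs through all the dense open subsets of $\overline{\{x\}}$. In the second case, $V\setminus U\subseteq\overline{\{x\}}$ for all small $V$.

Several of our proofs construct something on $S$ by Noetherian induction. They assume that it exists on an open set $U\neq S$, and construct it in $\MMot(U\cup\{x\})$. It then exists on an open set strictly larger than $U$. Starting from $U=\emptyset$, one reaches $S$ in finitely many steps.

\subsubsection{Punctual motives}\label{sub:punctual}
Let $T$ be as in \eqref{eq:T}, and let $D$ be a finite dimensional semisimple $\kappa(x)$-algebra. It extends to a locally free algebra $\cD$ on a dense open subset $Z\subseteq\overline{\{x\}}$. After shrinking $Z$, the centre of $\cD$ is regular and $\cD$ is Azumaya over it. The set $Z$ is closed in some open $V\supseteq T$, and $\cD$ is a regular algebra over $V$. We denote its image in $\MMot(T)$ by $[D]$.

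Passing to the colimit in \eqref{eq:hom}, we obtain
\begin{equation}\label{eq:punctual}
\Hom_{\MMot(T)}([D],(Y,\cB))=G_0(Y_x,D^\op\otimes_{\kappa(x)}\cB|_{Y_x})\otimes R,
\end{equation}
where $Y_x$ is the fibre of $Y$ over $x$. There is a symmetric formula for morphisms to $[D]$. In particular $\Art(\kappa(x))_R$ embeds fully faithfully in $\MMot(T)$. We call the objects in its essential image {\em punctual}. They are finite, they are closed under summands, and they vanish away from $\overline{\{x\}}$.

Now take $D=\oA_x$ for a regular algebra $\cA$. After shrinking $Z$ and $V$, the quotient map extends to a surjection
\begin{equation}\label{eq:spread}
\cA|_V\longrightarrow\cD\quad\text{such that $\cA\otimes\cO_Z\to\cD$ has nilpotent kernel.}
\end{equation}
The bimodules ${}_\cA\cD_\cD$ and ${}_\cD\cD_\cA$ define morphisms
\[
\eta\colon\UU(\cA)\to[\oA_x],\qquad\varepsilon\colon[\oA_x]\to\UU(\cA)
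\]
in $\MMot(T)$. The composite $\eta\varepsilon$ is the local Euler form $\chi_x$ of \eqref{eq:euler}.

\subsubsection{Fibres}
\begin{proposition}\label{prop:fibre}
Let $T$ be as in \eqref{eq:T}. Every finite $M\in\MMot(T)$ has a morphism $\eta\colon M\to M_x$ to a punctual motive with the following properties.
\begin{itemize}
\item[(i)] Every morphism from $M$ to a punctual motive factors uniquely through $\eta$.
\item[(ii)] If $T=U\cup\{x\}$, then every morphism $M\to N$ in $\MMot(T)$ which vanishes on $U$ factors through $\eta$. In particular, $M$ is punctual if $M|_U=0$.
\end{itemize}
For $M=\UU(\cA)$ one can take $M_x=[\oA_x]$, with $\eta$ as above. In this case, every morphism from a punctual motive to $M$ factors uniquely through $\varepsilon$.
\end{proposition}
\begin{proof}
Let $M=\UU(\cA)$, and put $A:=\cA\otimes\kappa(x)$. For every pair $(Y,\cB)$, restriction of scalars
\begin{equation}\label{eq:devissage}
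G_0(Y_x,\oA_x^\op\otimes\cB|_{Y_x})\longrightarrow G_0(Y_x,A^\op\otimes\cB|_{Y_x})
\end{equation}
is bijective, because $\rad(A)$ is nilpotent. By \eqref{eq:punctual}, the source, tensored with $R$, is $\Hom([\oA_x],(Y,\cB))$. Composition with $\eta$ is restriction of scalars along \eqref{eq:spread}.

If $(Y,\cB)$ represents a punctual object $[D]$, then the target of \eqref{eq:devissage}, tensored with $R$, is $\Hom(M,[D])$. This proves (i), and the statement about $\varepsilon$ is symmetric. If $T=U\cup\{x\}$ and $(Y,\cB)$ is arbitrary, then the target of \eqref{eq:devissage} is the colimit of the groups of classes supported over $V\setminus U$. So \S\ref{sub:restriction} gives the factorization in (ii). Both assertions pass to summands of the target.

Now let $M$ be the image of an idempotent $e$ of $\UU(\cA)$. By (i) there is a unique endomorphism $e_x$ of $[\oA_x]$ with $e_x\eta=\eta e$, and it is idempotent. Let $M_x$ be its image. If a morphism $f=fe$ equals $\beta\eta$, then it also equals $\beta e_x\eta$. So the factorization properties pass to $M$.

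Finally, if $M|_U=0$, then $\id_M$ factors through $M_x$. Thus $M$ is a summand of a punctual motive.
\end{proof}

By (i), $M\mapsto M_x$ is an additive functor from finite motives to $\Art(\kappa(x))_R$, and it is the identity on punctual motives. It is the same for both kinds of $T$. We call it the {\em fibre at $x$}. The fibre $f_x$ of a morphism is characterized by $f_x\eta=\eta f$. Hence the fibre of the class of a bimodule is \eqref{eq:fibre}.

\begin{proposition}\label{prop:stable}
Let $f\colon M\to N$ be a morphism of finite motives in $\MMot(U\cup\{x\})$ which is invertible on $U$. Then there are punctual motives $P$, $Q$ and an isomorphism
\[
\phi\colon M\oplus P\stackrel{\simeq}{\longrightarrow}N\oplus Q
\]
whose component $M\to N$ is $f$.
\end{proposition}
\begin{proof}
Since restriction is full, there is $g\colon N\to M$ which is inverse to $f$ on $U$. By Proposition \ref{prop:fibre}(ii), $\id_M-gf=\beta\eta$ for some $\beta\colon M_x\to M$. Put $Q:=M_x$. Then $(g,\beta)\colon N\oplus Q\to M$ is a retraction of $(f,\eta)\colon M\to N\oplus Q$. Let $P$ be the kernel of this retraction. We obtain an isomorphism $\phi$ with the required component.

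The motive $P$ is finite. It vanishes on $U$, because there $Q=0$ and $f$ is invertible. So $P$ is punctual, by Proposition \ref{prop:fibre}(ii).
\end{proof}

\section{Proofs: conservativity}
\begin{proposition}\label{prop:A}
A morphism $f\colon M\to N$ of finite motives in $\MMot(S)$ is invertible if and only if $f_x$ is invertible for every $x\in S$.
\end{proposition}
\begin{proof}
Suppose that all the fibres are invertible. By Noetherian induction, we may assume that $f$ is invertible on $U$, and we must prove that it is invertible in $\MMot(U\cup\{x\})$. Choose $\phi$ as in Proposition \ref{prop:stable}, and let $d\colon Q\to P$ be the component of $\phi^{-1}$. Since $f_x$ is invertible, Lemma \ref{lem:matrix}(i), applied to $\phi_x$, shows that $d_x$ is invertible. But $d_x=d$, as $P$ and $Q$ are punctual. The same lemma, applied to $\phi$, shows that $f$ is invertible. The converse is clear.
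\end{proof}

\subsection*{Proof of Theorem \ref{thm:A}}
Part (i) follows from Proposition \ref{prop:A} by applying $\Psi$. For (ii), put $f=[\cM]$ and fix $x\in S$. We show that $f_x$ is invertible.

Choose surjections $\cA|_V\to\cD$ and $\cB|_V\to\cD'$ as in \eqref{eq:spread}, over the same $Z$. After shrinking, $\cD$ and $\cD'$ are separable $\cO_Z$-algebras. After shrinking again, $f_x$ extends to a combination $h$ of $\cD$-$\cD'$-bimodules which are locally free over $\cO_Z$, and $h\eta=\eta f$ on $V$.

For each geometric point $s$ of $Z$, the derived tensor product makes $\Rep_s(-)\otimes R$ a contravariant functor on the motives of regular algebras over $V$. It sends both morphisms $\eta$ to bijections, by the nilpotence in \eqref{eq:spread}. Hence it sends $f$ to a bijection if and only if it sends $h$ to one.

There is a nonempty connected \'etale $Z$-scheme $Z'$ over which $\cD$ and $\cD'$ become products of matrix algebras. Over $Z'$, a locally free bimodule is described by a matrix of vector bundles, and it acts on $\Rep_s$ by the matrix of their ranks. So the matrix of $h$ is the same at all geometric points of $Z'$. By hypothesis it is invertible over $R$ at a $\bar k$-point. It is therefore invertible at a geometric point over $x$. By Lemma \ref{lem:art}(i), $f_x$ is invertible. \qed

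\subsection*{Proof of Corollary \ref{cor:nil}}
Take $\cM=\cB=\cA/\mathcal N$. Then $\oA_x=\oB_x$, and \eqref{eq:fibre} is the identity for every $x$. Apply Theorem \ref{thm:A}(i) with $R=\bbZ$. \qed

\section{Proofs: classification}
Theorem \ref{thm:B} follows from the next result by applying $\Psi$.

\begin{proposition}\label{prop:B}
Let $R$ be semilocal. Two finite motives $M,N\in\MMot(S)$ are isomorphic if and only if $M_x\simeq N_x$ for every $x\in S$.
\end{proposition}
\begin{proof}
Suppose that all the fibres are isomorphic. By Noetherian induction, we may assume that $M|_U\simeq N|_U$, and we must prove that $M\simeq N$ in $\MMot(U\cup\{x\})$. Extend the given isomorphism to a morphism $M\to N$. Proposition \ref{prop:stable} gives punctual motives $P$ and $Q$ with
\begin{equation}\label{eq:stable}
M\oplus P\simeq N\oplus Q.
\end{equation}
Taking fibres, we get $M_x\oplus P\simeq N_x\oplus Q$.

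The endomorphism ring of a punctual motive is a finitely generated $R$-module, so Lemma \ref{lem:matrix}(ii) allows us to cancel punctual summands. Cancelling $M_x\simeq N_x$ gives $P\simeq Q$. Cancelling these in \eqref{eq:stable} gives $M\simeq N$. The converse is clear.
\end{proof}

\subsection*{Proof of Corollary \ref{cor:count}}
Part (i) follows from Theorem \ref{thm:B} and Lemma \ref{lem:art}(ii). We show that the hypothesis of (ii) implies that of (i).

Fix $x$, and choose $Z$ and $\cD$ as in \eqref{eq:spread}. After shrinking, $Z$ is normal and the spectrum of the centre of $\cD$ is finite, radicial, and surjective over a finite \'etale cover $Z_\cA\to Z$. The simple $\cA$-modules at a geometric point of $Z$ then correspond to the points of the fibre of $Z_\cA$. Since finite fields have trivial Brauer group, the absolutely simple modules at $s\in Z(l)$ correspond to the $l$-points of that fibre. Define $Z_\cB\to Z$ in the same way.

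By hypothesis, every positive power of the Frobenius element of a closed point of $Z$ has equally many fixed points on the two covers. By the Chebotarev density theorem \cite{Serre} (or directly, if $Z$ is a point), the two permutation representations have the same character. \qed

\section{Proofs: decomposition}
In this section $R$ is a field or $\bbZ_\ell$. The categories $\Art(\kappa)_R$ then have the Krull--Schmidt property, since their morphism modules are finitely generated over $R$.

Let $M\in\MMot(S)$ be finite, and let $U$ be the union of the open sets on which $M$ vanishes. By Proposition \ref{prop:A}, $M|_U=0$. We call $S\setminus U$ the {\em support} of $M$. If $z$ is a generic point of the support, Proposition \ref{prop:fibre}(ii) shows that
\begin{equation}\label{eq:generic}
M\simeq M_z\neq0\quad\text{in }\MMot(\{z\}).
\end{equation}

\begin{proposition}\label{prop:indec}
Let $M\in\MMot(S)$ be finite and indecomposable. Then $\End(M)$ is local and the support of $M$ is irreducible. If $z$ is its generic point, then $M_z$ is indecomposable, and the pair $(z,M_z)$ determines $M$ among finite indecomposable motives.
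\end{proposition}
\begin{proof}
We first show that every $f\in\End(M)$ satisfies a monic equation over $R$. Suppose that this holds on $U$, and work in $\MMot(U\cup\{x\})$. By Proposition \ref{prop:fibre}(ii), the endomorphisms of $M$ which vanish on $U$ form a quotient of $\Hom(M_x,M)$. This module is finitely generated, by \eqref{eq:punctual} and the finiteness of $M$. Hence $R[f]$ is an extension of two finitely generated $R$-modules, and $f$ satisfies a monic equation in $\MMot(U\cup\{x\})$. The claim follows by Noetherian induction.

Thus $R[f]\subseteq\End(M)$ is a finite commutative algebra over a complete local ring, and it has no nontrivial idempotents. It is therefore local, so $f$ or $1-f$ is invertible. This proves that $\End(M)$ is local.

Suppose that the support has two generic points $z\neq z'$. Write $M$ as the image of an idempotent $e$ of $\UU(\cA)$. On a small neighbourhood of $z$, the morphism $e$ vanishes away from $\overline{\{z\}}$. By \S\ref{sub:restriction}, it is represented there by a class supported over $\overline{\{z\}}$. Extend this to a class $c$ on $S$, again supported over $\overline{\{z\}}$. Then $f:=ece\in\End(M)$ is the identity near $z$ and zero near $z'$. Neither $f$ nor $1-f$ is invertible, which is a contradiction.

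Since restriction is full, \eqref{eq:generic} shows that $\End(M_z)$ is a nonzero quotient of $\End(M)$. So $M_z$ is indecomposable. Let $N$ be another finite indecomposable motive with the same pair. By \eqref{eq:generic}, $M$ and $N$ are isomorphic near $z$. Extend such an isomorphism and its inverse to $f\colon M\to N$ and $g\colon N\to M$. Then $gf$ and $fg$ map to $1$ in nonzero quotients of local rings. Hence they are invertible, and so is $f$.
\end{proof}

Let $\II(z,P)$ be the finite indecomposable motive with pair $(z,P)$ if there is one, and zero otherwise. Put $\I(z,P):=\Psi(\II(z,P))$.

\begin{lemma}\label{lem:finite}
For every regular algebra $\cA$ over $S$, the form $\chi_y$ vanishes for all but finitely many $y\in S$.
\end{lemma}
\begin{proof}
Fix $x\in S$, and choose $Z$ and $\cD$ as in \S\ref{sub:punctual}, satisfying \eqref{eq:spread}. Finitely many such sets $Z$ cover $S$. So it suffices to prove that $\chi_y=0$ for $y\in Z\setminus\{x\}$.

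Let $C$ be the centre of $\cD_y$. It is a finite product of regular semilocal domains of positive dimension. For each of them, the generic rank identifies $G_0$ with $\bbZ$. Hence $[C/\rad C]=0$ in $G_0(C)$. The functor $\cD_y\otimes_C-$, from finitely generated $C$-modules to $\cA_y$-bimodules, is exact, and it sends $C/\rad C$ to $\oA_y$. So the class of the $\cA_y$-bimodule $\oA_y$ is zero.

This class is the endomorphism $\varepsilon\eta$ of $\UU(\cA)$ in $\MMot(\{y\})$. Therefore $\chi_y\eta=\eta\varepsilon\eta=0$, and $\chi_y=0$ by Proposition \ref{prop:fibre}(i).
\end{proof}

\subsection*{Proof of Theorem \ref{thm:C}}
Let $Q$ be punctual at $z$. In $\MMot(\{z\})$, every morphism $Q\to\UU(\cA)$ factors through $\varepsilon$, and every morphism $\UU(\cA)\to Q$ factors through $\eta$. Hence
\begin{equation}\label{eq:criterion}
Q\text{ is a summand of }\UU(\cA)\text{ in }\MMot(\{z\})\iff\id_Q\text{ factors through }\chi_z.
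\end{equation}

Suppose that $\UU(\cA)=M_1\oplus\cdots\oplus M_r$ in $\MMot(S)$, with all $M_j\neq0$. Choose a generic point $z_j$ of the support of each $M_j$. For a fixed $z$, the sum of those $M_j$ with $z_j=z$ is punctual in $\MMot(\{z\})$, by \eqref{eq:generic}. By \eqref{eq:criterion}, this sum is a summand of $[\oA_z]$, and it is zero unless $\chi_z\neq0$. So $r$ is at most the total number of indecomposable summands of the objects $[\oA_z]$ with $\chi_z\neq0$. This number is finite, by Lemma \ref{lem:finite}. We may therefore choose the $M_j$ indecomposable.

Each $M_j$ is now some $\II(z,P)$, and it remains to count them. Fix $(z,P)$. In $\MMot(\{z\})$ each $M_j$ is zero or has a local endomorphism ring, since restriction is full. Moreover, $M_j\simeq P$ in $\MMot(\{z\})$ exactly when $z$ is the generic point of its support and its fibre there is $P$; that is, when $M_j\simeq\II(z,P)$. By the Krull--Schmidt theorem, the number of such $j$ is the largest $m$ for which $P^{\oplus m}$ is a summand of $\UU(\cA)$ in $\MMot(\{z\})$. By \eqref{eq:criterion}, this number is $m_\cA(z,P)$. Applying $\Psi$ gives \eqref{eq:decomp}.

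Finally, suppose that $Z=\overline{\{z\}}$ is regular, and take $\cA=\cO_Z$. Then $\chi_z=\id_{\mathbf 1}$, and the Koszul complex shows that $\chi_y=0$ at all other points $y$ of $Z$. So \eqref{eq:decomp} reads $\U(Z)_R\simeq\I(z,\mathbf 1)$. \qed

\subsection*{Proof of Corollary \ref{cor:orbifold}}
The algebra $\cA$ is regular, because $X$ is smooth, $\cF$ is Azumaya, and $1/n\in k$. Let $z\in S$ be any point. Let $\cO$ be the semilocal ring of $X$ along $\pi^{-1}(z)$, with radical $\mathfrak r$. The ideal $\mathfrak r\cA_z$ lies in the radical of $\cA_z$, and the quotient by it is semisimple by Maschke's theorem. Hence $\oA_z=\cA_z/\mathfrak r\cA_z$.

Let $K_\bullet$ be a $G$-equivariant projective resolution of $\cO/\mathfrak r$ over $\cO$. Then $K_\bullet\otimes_\cO\cA_z$, with the diagonal left action of $G$, is a resolution of $\oA_z$ by bimodules which are projective on the right. Since $\cO$ is regular, we obtain
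\[
\Tor_i^{\cA_z}(\oA_z,\oA_z)\simeq\wedge^i(\mathfrak r/\mathfrak r^2)\otimes_{\cO/\mathfrak r}\oA_z.
\]
The group $G$ acts transitively on $\pi^{-1}(z)$, so the idempotent of $\cO/\mathfrak r$ belonging to one point $y$ is full in $\oA_z$. Cutting down by it proves (ii).

Let $H\subseteq G_y$ be the inertia group, and put $N:=\mathfrak m_y/\mathfrak m_y^2$. The subspace $N^H$ is a $G_y$-equivariant summand of $N$. The group $G_y/H$ acts faithfully on $\kappa(y)$, so by Galois descent $N^H$ is a sum of copies of the trivial semilinear representation. If $N^H\neq0$, it follows that $\sum_i(-1)^i[\wedge^iN]=0$, and $z$ does not contribute. If $N^H=0$, then the coinvariants $N_H$ vanish too. The cotangent space of $X^H$ at $y$ is a quotient of $N_H$, so the local ring of $X^H$ at $y$ is a field. This proves (i). \qed

\section{Proofs: geometricity}
We prove both parts of Theorem \ref{thm:D} together. In case (i), take $R=\bbQ$, and call an $S$-scheme {\em admissible} if it is smooth and projective over $k$, of dimension at most $\dim S$. In case (ii), take $R=\bbZ$ and drop the bound on the dimension.

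\begin{lemma}\label{lem:cover}
Let $T$ be as in \eqref{eq:T}, and let $D$ be a finite dimensional semisimple $\kappa(x)$-algebra. Then $[D]$ is a summand of $\UU(W)$ in $\MMot(T)$ for some admissible $W$.
\end{lemma}
\begin{proof}
We may assume that $D$ is simple. We will take $W$ integral, with image $\overline{\{x\}}$ in $S$. Morphisms between $[D]$ and $\UU(W)$, and their composites, are then computed on the generic fibre $W_x$.

In case (i), the proof of Lemma \ref{lem:art}(ii) gives $[D]\simeq[L]$ for a finite field extension $L$ of $\kappa(x)$. Apply de Jong's theorem \cite[Thm.~4.1]{deJong} to the normalization of $\overline{\{x\}}$ in $L$. As $k$ is perfect, we obtain an admissible $W$ with $W_x=\Spec L'$ for a finite extension $L'/L$. The composite of the natural morphisms $[L]\to\UU(W)\to[L]$ is $[L':L]\cdot\id$, which is invertible.

In case (ii), let $B$ be the Severi--Brauer variety of $D$ over its centre. It is smooth and projective over $\kappa(x)$, and it carries a vector bundle $\cJ$ with $\mathbf R\End(\cJ)=D$. Extend $B$ to an integral scheme projective over $\overline{\{x\}}$. By resolution of singularities \cite{Hironaka}, there is an admissible $W$ with $W_x=B$. The kernels $\cJ$ and $\cJ^\vee$ define morphisms $[D]\to\UU(W)\to[D]$. Their composite is the class of the bimodule $\mathbf R\End(\cJ)=D$, which is the identity.
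\end{proof}

\subsection*{Proof of Theorem \ref{thm:D}}
Let $J$ be the set of endomorphisms of $\UU(\cA)$ in $\MMot(S)$ which factor through $\UU(W)$ for some admissible $W$. It is closed under sums, by taking disjoint unions. We show by Noetherian induction that $\id\in J$.

Suppose that $u\in J$ restricts to the identity on $U$. In $\MMot(U\cup\{x\})$, the difference $\id-u$ factors through $[\oA_x]$, by Proposition \ref{prop:fibre}(ii). By Lemma \ref{lem:cover}, it therefore factors through some admissible $\UU(W)$. Since restriction is full, both factors extend to $S$. Their composite is an element $u'\in J$ such that $u+u'$ is the identity in $\MMot(U\cup\{x\})$.

Thus $\id\in J$, which means that $\UU(\cA)$ is a summand of some admissible $\UU(W)$. It remains to apply $\Psi$. \qed

\section{The conjectures of Grothendieck and Voevodsky for regular algebras}
Let $k$ have characteristic zero, and let $W$ be a smooth projective $k$-scheme. Grothendieck's conjecture $C^+(W)$ predicts that the projector onto the even cohomology of $W$ is algebraic. His conjecture $D(W)$ predicts that numerically trivial cycles are homologically trivial. Voevodsky's conjecture $V(W)$ predicts that they are smash-nilpotent. All cycles here have rational coefficients.

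These conjectures have versions $C^+_{\mathrm{nc}}$, $D_{\mathrm{nc}}$, $V_{\mathrm{nc}}$ for noncommutative Chow motives, that is, for summands of the rational motives of smooth proper dg categories. The noncommutative versions are stable under sums and summands, and for $\U(W)_\bbQ$ they are equivalent to the classical ones; see \cite[\S9]{TV} and the references given there. By Theorem \ref{thm:D}, they make sense for $\U(\cA)_\bbQ$ whenever $S$ is projective.

\begin{theorem}\label{thm:conj}
Let $\cA$ be a regular algebra over a projective $k$-scheme of dimension $d$. If one of the three conjectures holds for all smooth projective $k$-schemes of dimension at most $d$, then its noncommutative version holds for $\U(\cA)_\bbQ$. In particular, whatever the global dimension of $\cA$:
\begin{itemize}
\item[(i)] $C^+_{\mathrm{nc}}$ and $V_{\mathrm{nc}}$ hold for $\U(\cA)_\bbQ$ if $d\leq2$;
\item[(ii)] $D_{\mathrm{nc}}$ holds for $\U(\cA)_\bbQ$ if $d\leq4$.
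\end{itemize}
\end{theorem}
\begin{proof}
The first assertion follows from Theorem \ref{thm:D}(i) and stability under summands. The classical conjectures are known in the stated dimensions: $C^+$ by Grothendieck and Kleiman \cite{Kleiman}, $D$ by Lieberman \cite{Lieberman}, and $V$ by Voevodsky \cite{Voevodsky} and Voisin \cite{Voisin}.
\end{proof}

For $\cA=\pi_*\cO_X\#G$, statements (i) and (ii) are contained in \cite[Thm.~9.2]{TV}.

\begin{thebibliography}{99}
\bibitem{Baranovsky} V.~Baranovsky, {\em Orbifold cohomology as periodic cyclic homology}. Internat. J. Math. {\bf 14} (2003).
\bibitem{BN} P.~Baum and V.~Nistor, {\em Periodic cyclic homology of Iwahori--Hecke algebras}. $K$-Theory {\bf 27} (2002).
\bibitem{dCM} M.~A.~de Cataldo and L.~Migliorini, {\em The hard Lefschetz theorem and the topology of semismall maps}. Ann. Sci. \'Ecole Norm. Sup. {\bf 35} (2002).
\bibitem{CH} A.~Corti and M.~Hanamura, {\em Motivic decomposition and intersection Chow groups. I}. Duke Math. J. {\bf 103} (2000).
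\bibitem{Evans} E.~G.~Evans, {\em Krull--Schmidt and cancellation over local rings}. Pacific J. Math. {\bf 46} (1973).
\bibitem{Hironaka} H.~Hironaka, {\em Resolution of singularities of an algebraic variety over a field of characteristic zero}. Ann. of Math. {\bf 79} (1964).
\bibitem{deJong} A.~J.~de Jong, {\em Smoothness, semi-stability and alterations}. Publ. Math. IH\'ES {\bf 83} (1996).
\bibitem{JMW} D.~Juteau, C.~Mautner, and G.~Williamson, {\em Parity sheaves}. J. Amer. Math. Soc. {\bf 27} (2014).
\bibitem{Keller} B.~Keller, {\em Invariance and localization for cyclic homology of DG algebras}. J. Pure Appl. Algebra {\bf 123} (1998).
\bibitem{Kleiman} S.~Kleiman, {\em Algebraic cycles and the Weil conjectures}. In: Dix expos\'es sur la cohomologie des sch\'emas, North-Holland, 1968.
\bibitem{Lam} T.~Y.~Lam, {\em A first course in noncommutative rings}. Second edition, Graduate Texts in Mathematics {\bf 131}, Springer, 2001.
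\bibitem{Lieberman} D.~Lieberman, {\em Numerical and homological equivalence of algebraic cycles on Hodge manifolds}. Amer. J. Math. {\bf 90} (1968).
\bibitem{MP} A.~Merkurjev and I.~Panin, {\em $K$-theory of algebraic tori and toric varieties}. $K$-Theory {\bf 12} (1997).
\bibitem{RZ} M.~Rampazzo and N.~Zhang, {\em A classification of simple $K$-equivalences by roof type}. arXiv:2612.40882.
\bibitem{Serre} J.-P.~Serre, {\em Zeta and $L$ functions}. In: Arithmetical algebraic geometry, Harper and Row, 1965.
\bibitem{book} G.~Tabuada, {\em Noncommutative motives}. University Lecture Series {\bf 63}, Amer. Math. Soc., 2015.
\bibitem{TVaz} G.~Tabuada and M.~Van den Bergh, {\em Noncommutative motives of Azumaya algebras}. J. Inst. Math. Jussieu {\bf 14} (2015).
\bibitem{TVsep} G.~Tabuada and M.~Van den Bergh, {\em Noncommutative motives of separable algebras}. Adv. Math. {\bf 303} (2016).
\bibitem{TV} G.~Tabuada and M.~Van den Bergh, {\em Additive invariants of orbifolds}. Geom. Topol. {\bf 22} (2018). Numbers refer to the arXiv version.
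\bibitem{VdB} M.~Van den Bergh, {\em Noncommutative crepant resolutions, an overview}. Proceedings of the International Congress of Mathematicians 2022.
\bibitem{Vistoli} A.~Vistoli, {\em Higher equivariant $K$-theory for finite group actions}. Duke Math. J. {\bf 63} (1991).
\bibitem{Voevodsky} V.~Voevodsky, {\em A nilpotence theorem for cycles algebraically equivalent to zero}. Internat. Math. Res. Notices (1995).
\bibitem{Voisin} C.~Voisin, {\em Remarks on zero-cycles of self-products of varieties}. In: Moduli of vector bundles, Dekker, 1996.
\bibitem{Wang} C.-L.~Wang, {\em $K$-equivalence in birational geometry}. arXiv:math/0204160.
\bibitem{Wildeshaus} J.~Wildeshaus, {\em Intermediate extension of Chow motives of Abelian type}. Adv. Math. {\bf 305} (2017).
\end{thebibliography}

\end{document}
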